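\documentclass[onecolumn,amsmath,amssymb,10pt]{revtex4}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{\textbf{Indecomposable optimal entanglement witnesses in $\cc^n \ot \cc^n$ from regular polygons}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, for every $n\geq 3$, a 1-parameter family of Bell diagonal nd-optimal entanglement witnesses in $\cc^n\ot\cc^n$, which for $n=3$ is the family studied by Ha and Kye. It comes from an exact optimality criterion for witnesses defined by $n$ points on a sphere and an orthogonal matrix. The same criterion gives the complete list of optimal witnesses of Kossakowski type in all dimensions, and we show that for $n\geq 4$ none of these is nd-optimal or extremal. This answers two questions of Bera {\em et al.} [Phys. Rev. A {\bf 105}, 052401 (2022)]. In $\cc^4\ot\cc^4$ we replace each indecomposable witness from the two classes of Chru\'sci\'nski and Wudarski by an explicit nd-optimal one, and we exhibit PPT states detected by the new witnesses and missed by both classes.
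\end{abstract}

\maketitle

Every entangled state of a bipartite system can be recognized by measuring a suitable entanglement witness (EW) \cite{HHH,Terhal}. An EW is a Hermitian operator $W$ which is block-positive, i.e. has nonnegative expectation in all product vectors, but is not positive. It detects a state $\rho$ if $\tr(W\rho)<0$, and it is optimal if no other EW detects a strictly larger set of states. Denote partial transposition by $\Gamma$. Witnesses of the form $P+Q^\Gamma$ with $P,Q\geq0$ are called decomposable, and they are blind to PPT states ($\rho^\Gamma\geq0$). An indecomposable EW is nd-optimal if no other EW detects a strictly larger set of PPT states.

For a block-positive $W$ let us introduce the linear space of vectors which can be subtracted from it,
\begin{equation*}
 \Sub(W)=\{\,\chi\ :\ W-t|\chi\>\<\chi|\ \mbox{ is block-positive for some } t>0\,\}\ .
\end{equation*}
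In this notation the criteria of Lewenstein {\em et al.} \cite{Lew} read as follows.

\begin{thm}\label{T-Lew}
An entanglement witness $W$ is optimal if and only if $\Sub(W)=0$. It is nd-optimal if and only if $\Sub(W)=\Sub(W^\Gamma)=0$.
\end{thm}

The second condition forces $W$ to be indecomposable. One says that $W$ has the spanning property if the product vectors with vanishing expectation span the whole space. This implies $\Sub(W)=0$, but the converse fails.

A much studied class of EWs in $\cc^n\ot\cc^n$ goes back to Kossakowski \cite{Kos}. For a real orthogonal $n\times n$ matrix $O$ which fixes the vector $(1,\ldots,1)$ one puts
\begin{equation}\label{WO}
 W_O=\sum_{j,k=1}^n(1-O_{jk})\,|jk\>\<jk|-\sum_{j\neq k}|jj\>\<kk|\ .
\end{equation}
The choice $O=\id$ corresponds to the reduction map. If $O$ is circulant, then $W_O$ is Bell diagonal and is labeled by the first row of the matrix $1-O_{jk}$. For $n=3$ one obtains the witnesses $W[a,b,c]$ of \cite{CKL} with $a+b+c=2$ and $bc=(1-a)^2$, for which Ha and Kye \cite{HK} proved the following

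\begin{thm}
If $a+b+c=2$, $\,bc=(1-a)^2$ and $0<a\leq 1$, then $W[a,b,c]$ is nd-optimal.
\end{thm}

For $n=4$ the circulant witnesses $W[a,b,c,d]$ form two classes \cite{CW1}, parameterized by $\alpha\in(-\pi,\pi]$:
\begin{align}
 W_{\rm I}(\alpha)&=W\big[\,1-\tfrac12\cos\alpha,\ \tfrac12(1+\sin\alpha),\ 1+\tfrac12\cos\alpha,\ \tfrac12(1-\sin\alpha)\,\big]\ ,\label{I}\\
 W_{\rm II}(\alpha)&=W\big[\,\tfrac12(1-\cos\alpha),\ 1+\tfrac12\sin\alpha,\ \tfrac12(1+\cos\alpha),\ 1-\tfrac12\sin\alpha\,\big]\ .\label{II}
\end{align}
They are indecomposable iff $\sin\alpha\neq0$. Chru\'sci\'nski and Wudarski \cite{CW2} stated that for $a<1$ both classes have the spanning property and are nd-optimal, and they asked about extremality. Bera, Wudarski, Sarbicki and Chru\'sci\'nski \cite{BWSC} later corrected this picture. They showed for $a\leq1$ that $W_{\rm I}$ is not optimal, whereas $W_{\rm I}-2P$ is, where $P$ projects onto $\frac12\sum_j(-1)^j|jj\>$. They also showed that $W_{\rm II}(\alpha)$ is optimal without the spanning property for $0<|\alpha|<\pi$. Two problems were left open in \cite{BWSC}: to characterize optimality for arbitrary $n$ (asked already in \cite{Chr}), and to decide extremality for $n>3$. For general $n$, the case when $O$ is the cyclic shift is covered by \cite{BSC}: such $W_O$ is optimal iff $n$ is odd. Other types of nd-optimal EWs are of course known, for example the Breuer--Hall witnesses in even dimensions \cite{Breuer,Hall}.

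In this paper we solve both problems, for all $n$ and all $O$, circulant or not (Theorems \ref{T-Kos} and \ref{T-ext}). It turns out that for $n\geq4$ the class (\ref{WO}) contains no nd-optimal witness at all. We therefore enlarge it, and in the larger class we find an extension of the Ha--Kye theorem to every dimension (Theorem \ref{T-nd}). For $n=4$ this leads to nd-optimal witnesses which improve on both (\ref{I}) and (\ref{II}), as well as on $W_{\rm I}-2P$ (Theorem \ref{T-4}).

Let $n\geq3$, and let $p_1,\ldots,p_n$ be distinct unit vectors which span $\rr^m$ and satisfy $\sum_j\mu_jp_j=0$ for some $\mu_j>0$. For an orthogonal $m\times m$ matrix $R$ define
\begin{equation}\label{W}
 W[p,R]=\sum_{j,k=1}^nA_{jk}\,|jk\>\<jk|-\sum_{j\neq k}C_{jk}\,|jj\>\<kk|\ ,\qquad
 A_{jk}=1-p_j\cdot Rp_k\ ,\quad C_{jk}=1-p_j\cdot p_k\ .
\end{equation}
Denote by $e_j$ the standard basis of $\rr^n$. If the $p_j$ are the vertices of the regular simplex in the hyperplane orthogonal to $(1,\ldots,1)$, i.e. $p_j\propto e_j-\frac1n\sum_ke_k$, and $R$ is the restriction of $O$ to this hyperplane, then $W_O=\frac{n-1}{n}W[p,R]$.

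For unit vectors $\psi,\varphi\in\cc^n$ we write
\begin{equation*}
 x_j=|\psi_j|^2\ ,\quad y_j=|\varphi_j|^2\ ,\quad z_j=\psi_j\varphi_j^*\ ,\quad
 \omega_{jk}=\psi_j\varphi_k-\psi_k\varphi_j\ ,\quad D=|\psi\>\<\psi|-|\varphi\>\<\varphi|\ ,
\end{equation*}
and $p(x)=\sum_jx_jp_j$. With $W=W[p,R]$ put
\begin{equation*}
 w=\<\psi\ot\varphi^*|W|\psi\ot\varphi^*\>=\<\psi\ot\varphi|W^\Gamma|\psi\ot\varphi\>=\sum_{j,k}A_{jk}x_jy_k-\sum_{j\neq k}C_{jk}z_j^*z_k\ .
\end{equation*}
Using $\sum_{j\neq k}C_{jk}x_jx_k=1-|p(x)|^2$ and the same relation for $y$, one finds
\begin{equation}\label{SOS}
 2w=|p(x)-Rp(y)|^2+\sum_{j\neq k}C_{jk}\,|D_{jk}|^2\ .
\end{equation}
Since $C_{jk}>0$ for $j\neq k$, the operator $W$ is block-positive. Formula (\ref{SOS}) is a weighted version of Kossakowski's argument, which compares Hilbert--Schmidt norms.

Let us introduce
\begin{equation*}
 F=\ker(\id-R)\subset\rr^m\ ,\qquad L=\{\,x\in\rr^n\ :\ p(x)\in F\,\}\ ,
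\end{equation*}
and note that $F^\perp$ is the range of $\id-R$. The space $L$ contains $\mu=(\mu_1,\ldots,\mu_n)$, so it is spanned by strictly positive probability vectors. For any such $x\in L$, formula (\ref{SOS}) gives $w=0$ at
\begin{equation}\label{torus}
 \varphi=\psi=\sum_j\sqrt{x_j}\,e^{i\lambda_j}|j\>\ ,
\end{equation}
whatever the phases $\lambda_j$. Distinct characters of the torus are linearly independent. Hence the vectors $\psi\ot\psi$ from (\ref{torus}) span the symmetric subspace, and the vectors $\psi\ot\psi^*$ span the same space as $|jk\>$ ($j\neq k$) together with $\sum_jx_j|jj\>$ ($x\in L$). In particular $W$ is an EW. Indeed, if it were positive it would annihilate all these vectors, and then $Rp_k=p_j$ for all $j\neq k$, which is impossible for $n\geq3$.

We call a pair $\{j,k\}$, $j\neq k$, {\em critical} if there is $\kappa\in[-1,1]$ such that
\begin{equation}\label{crit}
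 (\id-R)(p_j+p_k)+\kappa\,(\id+R)(p_j-p_k)=0\ .
\end{equation}
Geometrically, $R$ sends some point of the chord $[p_j,p_k]$ to its reflection through the midpoint of the chord. We call a critical pair {\em active} if in addition $p_j-p_k\perp F$. Projecting (\ref{crit}) onto $F$ shows that this is automatic when $\kappa\neq0$. Finally, let
\begin{equation*}
 E={\rm span}\{\,p_j-p_k\ :\ \{j,k\}\mbox{ is active}\,\}\subset F^\perp\ .
\end{equation*}

The idea of testing optimality through the behavior of the expectation near its zeros is due to \cite{Lew} (see also \cite{Hansen}). For the class (\ref{W}) this behavior can be controlled completely. Put
\begin{equation*}
 \eps=\sqrt w\ ,\qquad \gamma=\<\psi|\varphi\>\ ,\qquad r=\sqrt{1-|\gamma|^2}\ ,\qquad u=\tfrac12(x+y)\ ,\qquad \delta=x-y\ .
\end{equation*}
The constants hidden in $\mathcal O(\eps)$ depend only on $p$ and $R$.

\begin{lem}\label{L}
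There is a constant $c_0$ with the following property. For any unit vectors $\psi,\varphi$ one can find $j\neq k$ such that
\begin{align}
 &\delta=r(e_j-e_k)+\mathcal O(\eps)\ ,\qquad\qquad \omega_{il}=\mathcal O(\eps)\ \ \mbox{ for } \{i,l\}\neq\{j,k\}\ ,\label{L1}\\
 &r\,u=\tfrac r2(e_j+e_k)+\mathcal O(\eps)\ ,\qquad\quad r\,z=r\,z_j(e_j+e_k)+\mathcal O(\eps)\ ,\label{L2}\\
 &\gamma\,z=u-\tfrac{r^2}{2}(e_j+e_k)+\mathcal O(\eps)\ ,\label{L3}\\
 &(\id-R)p(u)+\tfrac r2(\id+R)(p_j-p_k)=\mathcal O(\eps)\ ,\label{L4}
\end{align}
and the pair $\{j,k\}$ is active whenever $r>c_0\eps$.
\end{lem}

{\bf Proof}: the matrix $D$ has eigenvalues $r,-r,0,\ldots,0$, and $D^2=r^2\Pi$, where $\Pi$ projects onto ${\rm span}\{\psi,\varphi\}$. By (\ref{SOS}) one has $D={\rm diag}(\delta)+\mathcal O(\eps)$. Weyl's perturbation inequality for eigenvalues then gives $j\neq k$ for which the first relation in (\ref{L1}) holds. For $l\notin\{j,k\}$ the whole $l$th column of $D$ is $\mathcal O(\eps)$, and hence
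\begin{equation*}
 \sum_i|\omega_{il}|^2=x_l+y_l-2\,{\rm Re}(\gamma z_l)=(D^2)_{ll}=r^2\Pi_{ll}=\mathcal O(\eps^2)\ .
\end{equation*}
This proves the second relation in (\ref{L1}). Since $x_l,y_l\leq\Pi_{ll}\leq 1$, it also shows that $ru_l$ and $rz_l$ are $\mathcal O(\eps)$ for $l\notin\{j,k\}$.

Next, the identities $\<\psi|D|\psi\>+\<\varphi|D|\varphi\>=0$ and $\<\varphi|D|\psi\>=0$ imply that $\sum_l\delta_lu_l$ and $\sum_l\delta_lz_l$ are $\mathcal O(\eps)$. Thus $r(u_j-u_k)$ and $r(z_j-z_k)$ are $\mathcal O(\eps)$, and (\ref{L2}) follows because $\sum_lu_l=1$.

The diagonal entries of $|\psi\>\<\psi|D$ and $D|\varphi\>\<\varphi|$ are, respectively,
\begin{equation*}
 x_l-\gamma z_l=x_l\delta_l+\mathcal O(\eps)\ ,\qquad \gamma z_l-y_l=y_l\delta_l+\mathcal O(\eps)\ .
\end{equation*}
Their difference gives $\gamma z_l=u_l-\frac12\delta_l^2+\mathcal O(\eps)$, which is (\ref{L3}). Relation (\ref{L4}) follows from (\ref{SOS}) and (\ref{L1}), since
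\begin{equation}\label{mid}
 p(x)-Rp(y)=(\id-R)p(u)+\tfrac12(\id+R)p(\delta)\ .
\end{equation}

Suppose now that no $c_0$ exists. Then there is a sequence of vectors $\psi,\varphi$ with $r>0$ and $\eps/r\to0$, for which the indices $j,k$ are fixed, the pair $\{j,k\}$ is not active, and $r$ converges to some $\kappa\in[0,1]$. By (\ref{L2}) one has $u\to\frac12(e_j+e_k)$, so (\ref{L4}) turns into (\ref{crit}) in the limit. Projecting (\ref{L4}) onto $F$ and dividing by $r$ gives $p_j-p_k\perp F$. The pair is therefore active, a contradiction. \hfill $\Box$

\medskip

We can now find all vectors which can be subtracted from $W$ or from $W^\Gamma$. For complex vectors the dot denotes the bilinear product.

\begin{thm}\label{T-S}
For $W=W[p,R]$ one has
\begin{align}
 \Sub(W)&=\Big\{\,\sum_l\big(f\cdot(\id-R)p_l\big)\,|ll\>\ :\ f\in\cc^m\ ,\ \ f\cdot(\id+R)E=0\,\Big\}\ ,\label{S1}\\
 \Sub(W^\Gamma)&={\rm span}\big\{\,|jk\>-|kj\>\ :\ \{j,k\}\ \mbox{is not active}\,\big\}\ .\label{S2}
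\end{align}
Consequently, $W$ is optimal if and only if $\id+R$ is invertible and $E=F^\perp$.

Moreover, $W$ has the spanning property if and only if $\rr^n$ is spanned by $L$ and the vectors $e_j+e_k$ for which (\ref{crit}) holds with $|\kappa|<1$. The operator $W^\Gamma$ has the spanning property if and only if every pair is critical with some $\kappa\neq0$.
\end{thm}

{\bf Proof}: a vector $\chi$ belongs to $\Sub(W)$ iff $\<\chi|\psi\ot\varphi^*\>=\mathcal O(\eps)$, and to $\Sub(W^\Gamma)$ iff $\<\chi|\psi\ot\varphi\>=\mathcal O(\eps)$, where now the constants may depend on $\chi$. The right hand side of (\ref{S1}) is closed under complex conjugation, so we may ignore the conjugation of the coefficients of $\chi$.

\noindent 1) Inclusions $\supset$: let $v_l=f\cdot(\id-R)p_l$ with $f$ as in (\ref{S1}). We need $v\cdot z=\mathcal O(\eps)$. Take $j,k$ from Lemma \ref{L}. Either $r\leq c_0\eps$, or the pair is active. In the latter case $f\cdot(\id+R)(p_j-p_k)=0$, and then $v_j+v_k=0$ by (\ref{crit}). In both cases, using (\ref{L4}),
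\begin{equation*}
 r\,(v_j+v_k)=\mathcal O(\eps)\ ,\qquad v\cdot u=f\cdot(\id-R)p(u)=\mathcal O(\eps)\ .
\end{equation*}
Now (\ref{L2}) gives $r\,(v\cdot z)=\mathcal O(\eps)$ and (\ref{L3}) gives $\gamma\,(v\cdot z)=\mathcal O(\eps)$. Since $r^2+|\gamma|^2=1$, the claim follows.

Next, let $\{i,l\}$ be a pair which is not active. If $r\leq c_0\eps$, then $|\omega_{il}|\leq r\leq c_0\eps$. Otherwise $\{i,l\}\neq\{j,k\}$ and (\ref{L1}) applies. Hence $|il\>-|li\>\in\Sub(W^\Gamma)$.

\noindent 2) Inclusions $\subset$: let $\chi\in\Sub(W)$ and $\chi'\in\Sub(W^\Gamma)$. The zeros (\ref{torus}) show that $\chi'$ is antisymmetric, and that $\<\chi|\psi\ot\varphi^*\>=v\cdot z$ with $v\cdot L=0$. Therefore $v_l=f\cdot(\id-R)p_l$ for some $f\in\cc^m$. Fix an active pair $\{j,k\}$. We have to prove that $f\cdot(\id+R)(p_j-p_k)=0$ and $\chi'_{jk}=0$.

Suppose first that (\ref{crit}) holds with $\kappa\neq0$. For $|\kappa'|\leq1$ take
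\begin{equation}\label{swap}
 \psi=\sqrt{\tfrac{1+\kappa'}2}\,|j\>+\sqrt{\tfrac{1-\kappa'}2}\,|k\>\ ,\qquad
 \varphi=\sqrt{\tfrac{1-\kappa'}2}\,|j\>+\sqrt{\tfrac{1+\kappa'}2}\,|k\>\ .
\end{equation}
Then $D$ is diagonal, so $w=\mathcal O((\kappa'-\kappa)^2)$ by (\ref{SOS}) and (\ref{mid}). On the other hand, $|v\cdot z|^2=\frac14(1-\kappa'^2)|v_j+v_k|^2$ and $\omega_{jk}=\kappa'$. Letting $\kappa'\to\kappa$ from inside $(-1,1)$ we obtain $\chi'_{jk}=0$ and $v_j+v_k=0$. The latter holds also for $|\kappa|=1$, because then $1-\kappa'^2$ vanishes only to first order. By (\ref{crit}) this gives $f\cdot(\id+R)(p_j-p_k)=0$.

Suppose now that $\kappa=0$, so that $e_j+e_k\in L$. Since $(\id+R)(p_j-p_k)\in F^\perp$, there is $g\in\rr^n$ with
\begin{equation*}
 (\id-R)p(g)=-(\id+R)(p_j-p_k)\ .
\end{equation*}
Adding to $g$ multiples of $\mu$ and of $e_j+e_k$, we may assume that $g_l>0$ for $l\neq j,k$ and $\sum_lg_l=0$. For small $\nu>0$ take $\psi_l=\sqrt{x_l}$ and $\varphi_l=\sqrt{y_l}$, where
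\begin{equation}\label{curve}
 u=\tfrac12(e_j+e_k)+\nu g\ ,\qquad x=u+\nu(e_j-e_k)\ ,\qquad y=u-\nu(e_j-e_k)\ .
\end{equation}
Then $p(x)=Rp(y)$ by (\ref{mid}). One has $D_{jk}=\mathcal O(\nu^2)$, because $x_jx_k-y_jy_k=2\nu(u_k-u_j)$. For $l\neq j,k$ the entries $D_{jl},D_{kl}$ are $\mathcal O(\nu^{3/2})$, and the remaining off-diagonal entries vanish. Hence $\eps=\mathcal O(\nu^{3/2})$. On the other hand $z=u+\mathcal O(\nu^2)$, so that
\begin{equation*}
 v\cdot z=-\nu\,f\cdot(\id+R)(p_j-p_k)+\mathcal O(\nu^2)\ ,\qquad \omega_{jk}=2\nu+\mathcal O(\nu^2)\ ,
\end{equation*}
while $\omega_{il}=\mathcal O(\nu^{3/2})$ for all other pairs. Both claims follow as $\nu\to0$.

\noindent 3) Optimality and spanning: by (\ref{S1}), $\Sub(W)=0$ iff $(\id+R)E=F^\perp$. The space $F^\perp$ is $R$-invariant and contains $E$, so this means that $E=F^\perp$ and $\id+R$ is invertible.

Lemma \ref{L} with $\eps=0$ describes all zeros of $w$. If $r=0$, then $\varphi\propto\psi$ and $x\in L$. If $r>0$, then $\psi$ and $\varphi$ are supported on a pair which satisfies (\ref{crit}) with $\kappa=r$, and $z=z_j(e_j+e_k)$ with $|z_j|^2=\frac14(1-r^2)$. Conversely, every critical pair provides the zero (\ref{swap}) with $\kappa'=\kappa$. Comparing with the spaces spanned by (\ref{torus}) gives the last two statements. \hfill $\Box$

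\medskip

The first consequence is that nd-optimality singles out the planar configurations. Let $\theta_{jk}\in(0,\pi]$ be the angle between $p_j$ and $p_k$, and let $\theta_{\min}$ be the smallest of these angles.

\begin{thm}\label{T-nd}
The witness $W[p,R]$ is nd-optimal if and only if $m=2$ and $R$ is a rotation by an angle $\alpha$ with $0<|\alpha|\leq\theta_{\min}$. In particular, for every $n\geq3$ and $0<|\alpha|\leq2\pi/n$ the Bell diagonal operator
\begin{equation}\label{Vn}
 V_n(\alpha)=\sum_{j=1}^n\sum_{l=0}^{n-1}\sin^2\!\Big(\frac{\pi l}{n}+\frac\alpha2\Big)\,|j,j+l\>\<j,j+l|-\sum_{j\neq k}\sin^2\!\Big(\frac{\pi(j-k)}{n}\Big)\,|jj\>\<kk|
\end{equation}
(addition modulo $n$) is an indecomposable nd-optimal EW.
\end{thm}

{\bf Proof}: suppose that $W[p,R]$ is nd-optimal. By Theorems \ref{T-Lew} and \ref{T-S}, all pairs are active and $\id+R$ is invertible. The differences $p_j-p_k$ span $\rr^m$, since $\sum_j\mu_j(p_k-p_j)$ is a positive multiple of $p_k$. Hence $F=0$, and the Cayley transform $K=(R+\id)^{-1}(R-\id)$ is invertible. Condition (\ref{crit}) reads
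\begin{equation}\label{Cayley}
 K(p_j+p_k)=\kappa\,(p_j-p_k)\ .
\end{equation}
For any three indices, $K$ therefore maps ${\rm span}\{p_i,p_j,p_k\}$ into the span of the differences of these vectors, which has dimension at most 2. Thus any three $p_j$ are linearly dependent, and $m=2$ (the case $m=1$ is excluded by $n\geq3$). Having no eigenvalue $\pm1$, the matrix $R$ is a rotation by an angle $0<|\alpha|<\pi$.

Conversely, for such a rotation $F=0$ and $\id+R$ is invertible, so $W[p,R]$ is nd-optimal iff all pairs are critical. Identify $\rr^2$ with $\cc$ and choose the real axis so that the two vectors are $e^{\pm i\theta_{jk}/2}$. Then (\ref{crit}) becomes $e^{i\alpha}\zeta^*=\zeta$ with $\zeta=\cos(\theta_{jk}/2)\pm i\kappa\sin(\theta_{jk}/2)$. For $\theta_{jk}=\pi$ the solution is $\kappa=0$. For $\theta_{jk}<\pi$ one finds
\begin{equation}\label{kappa}
 |\kappa|=\frac{\tan(|\alpha|/2)}{\tan(\theta_{jk}/2)}\ .
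\end{equation}
Hence the pair is critical iff $|\alpha|\leq\theta_{jk}$. Note that $\theta_{\min}\leq2\pi/n<\pi$.

Finally, $V_n(\alpha)=\frac12W[p,R]$ for the regular polygon $p_j=e^{2\pi ij/n}$. It is Bell diagonal because it commutes with $U\ot U^*$ both for diagonal unitaries $U$ and for the cyclic shift. \hfill $\Box$

\medskip

For $n=3$ the simplex is a polygon, and $\frac43V_3(\alpha)=W[a,b,c]$ with $a=\frac43\sin^2(\alpha/2)$. The range $0<|\alpha|\leq2\pi/3$ is exactly $0<a\leq1$, and its end points are the two Choi witnesses. So (\ref{Vn}) does extend the Ha--Kye family.

By (\ref{kappa}) and Theorem \ref{T-S}, for $0<|\alpha|<\theta_{\min}$ a planar witness has the spanning property, and so does its partial transpose provided no two $p_j$ are antipodal. This covers $V_n(\alpha)$ for odd $n$, and a slightly deformed polygon gives such examples for even $n$. For even $n$ the operator $V_n(\alpha)^\Gamma$ is optimal without the spanning property.

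Let us return to the Kossakowski class. Denote by $S_q$ the cyclic shift in $\rr^q$, $S_qe_j=e_{j+1}$, and introduce two types of orthogonal matrices:
\begin{align*}
 B_q(\lambda)&=(\lambda\id+S_q)(\id+\lambda S_q)^{-1}\ , && q\geq3\mbox{ odd},\ \ 0\leq\lambda<1\ ,\\
 G(T)&=\id\ot\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}+T\ot\frac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\ , && T\mbox{ real orthogonal, with no eigenvalue }\pm1\ .
\end{align*}
The size of $T$ is necessarily even, so the size of $G(T)$ is divisible by 4.

\begin{thm}\label{T-Kos}
Let $n\geq3$. The witness $W_O$ is optimal if and only if, up to a permutation of the basis,
\begin{equation}\label{normal}
 O=\id\oplus G(T)\oplus B_{q_1}(\lambda_1)\oplus\ldots\oplus B_{q_N}(\lambda_N)\ ,
\end{equation}
where any of the summands may be absent. It has the spanning property if and only if, in addition, $G(T)$ is absent and all $\lambda_i>0$. For $n\geq4$ it is never nd-optimal.
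\end{thm}

{\bf Proof}: the last statement follows from Theorem \ref{T-nd}, since $m=n-1$. For the simplex one has $L=\ker(\id-O)$. Consider the graph on $\{1,\ldots,n\}$ whose edges are the active pairs. The condition $E=F^\perp$ says that the vectors $e_j-e_k$, taken over all edges, span $L^\perp$. Hence $W_O$ is optimal iff $\id+O$ is invertible and $L$ consists exactly of the vectors which are constant on the connected components of the graph.

If $\id+O$ is invertible, then $K=(O+\id)^{-1}(O-\id)$ is antisymmetric with $\ker K=L$. Condition (\ref{Cayley}) becomes $K(e_j+e_k)=\kappa(e_j-e_k)$, that is,
\begin{equation}\label{edge}
 K_{jk}=\kappa\ ,\qquad K_{lj}=-K_{lk}\quad\mbox{for } l\neq j,k\ .
\end{equation}

\noindent 1) Necessity: let $W_O$ be optimal, and consider a component with $q\geq3$ vertices. Its edges have $\kappa\neq0$, for otherwise $e_j+e_k\in L$ would not be constant on it. If $j$ and $k$ are two neighbors of a vertex $l$, then (\ref{edge}) gives
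\begin{equation*}
 K_{jl}=-K_{jk}=K_{kj}=-K_{kl}\neq0\ .
\end{equation*}
Three nonzero numbers cannot be pairwise opposite, so every vertex has at most two neighbors. The component is thus a path or a cycle, and we label its vertices consecutively by $1,\ldots,q$. The last formula shows that $K_{i,i+1}=\kappa$ does not depend on $i$. Reversing the labeling if necessary, we assume $\kappa\in[-1,0)$. Repeated use of (\ref{edge}) gives
\begin{equation*}
 K_{jk}=(-1)^{k-j-1}\kappa\ ,\qquad 1\leq j<k\leq q\ .
\end{equation*}
Now $K(e_1+\ldots+e_q)=0$, and the first row of this equation forces $q$ to be odd. For $l$ outside the component, the numbers $K_{l1},\ldots,K_{lq}$ alternate in sign, have equal moduli and sum to zero, so they vanish. The component therefore gives a direct summand of $K$. On this summand $K(\id+S_q)=\kappa(\id-S_q)$, and hence
\begin{equation*}
 O=(\id+K)(\id-K)^{-1}=B_q(\lambda)\ ,\qquad \lambda=\frac{1+\kappa}{1-\kappa}\in[0,1)\ .
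\end{equation*}
Isolated vertices satisfy $Oe_j=e_j$ and give the summand $\id$. What remains is the invariant subspace corresponding to the two-element components $\{j,k\}$. There $O$ fixes the vectors $e_j+e_k$, so it preserves the span of the vectors $e_j-e_k$. On this span it has no eigenvalue $\pm1$, which gives $G(T)$.

\noindent 2) Sufficiency: the eigenvalues of $B_q(\lambda)$ are $(\lambda+\zeta)/(1+\lambda\zeta)$ with $\zeta^q=1$. None of them equals $-1$, and $1$ occurs only for $\zeta=1$. Thus for $O$ given by (\ref{normal}), $\id+O$ is invertible. Moreover, $L$ consists of the vectors constant on each of the following sets: the single indices of $\id$, the pairs of indices of $G(T)$, and the index sets of the blocks $B_{q_i}$. The pairs of $G(T)$ are active with $\kappa=0$. Cyclically consecutive indices of $B_q(\lambda)$ are active with $|\kappa|=(1-\lambda)/(1+\lambda)$. No active pair joins two different sets, since it must satisfy $e_j-e_k\perp L$. So these sets are the components, and $W_O$ is optimal.

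\noindent 3) Spanning: this property implies optimality, so we may assume (\ref{normal}) and apply Theorem \ref{T-S}. Pairs with $\kappa=0$ add nothing to $L$. Pairs with $\kappa\neq0$ lie inside a block $B_q(\lambda)$, and they have $|\kappa|<1$ iff $\lambda>0$. For odd $q$ the vectors $e_j+e_{j+1}$ span $\rr^q$, which completes the proof. \hfill $\Box$

\medskip

If $O$ is circulant, then the graph is shift invariant and its components are the cosets of a subgroup of $\mathbb Z_n$. According as this subgroup has order 1, order 2, or odd order $\geq3$, one obtains the complete list of optimal circulant witnesses:
\begin{itemize}
\item $O=\id$, i.e. the reduction witness;
\item $n$ is divisible by 4, and the eigenvalue of $O$ on the $l$th Fourier vector equals 1 for even $l$ and differs from $\pm1$ for odd $l$;
\item $O=(\lambda\id+S_n^l)(\id+\lambda S_n^l)^{-1}$, where $0\leq\lambda<1$ and $S_n^l\neq\id$ has odd order.
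\end{itemize}
The second case is an $(n/4)$-parameter family without the spanning property. For $n=4$ it is Class II with $0<|\alpha|<\pi$, in agreement with \cite{BWSC}. The third case with $l=\pm1$ and $\lambda=0$ agrees with \cite{BSC}.

Theorem \ref{T-Kos} shows that no witness in (\ref{I}) or (\ref{II}) is nd-optimal. Let us see how to improve them. Put $Q_{jk}=(|jk\>-|kj\>)(\<jk|-\<kj|)$ and
\begin{equation*}
 Q_1=Q_{12}+Q_{23}+Q_{34}+Q_{41}\ ,\qquad Q_2=Q_{13}+Q_{24}\ .
\end{equation*}
Comparison of matrix elements shows that both classes come from the same square:
\begin{equation}\label{dec}
 W_{\rm I}(\alpha)=V_4(\alpha)+2P+\tfrac12Q_2^\Gamma\ ,\qquad W_{\rm II}(\alpha)=V_4(\alpha)+\tfrac12Q_1^\Gamma\ .
\end{equation}
In particular, the optimized witness $W_{\rm I}-2P$ of \cite{BWSC} is not nd-optimal either. Exchanging the subsystems changes the sign of $\alpha$, so it is enough to consider $0<\alpha<\pi$. Define
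\begin{equation}\label{Wstar}
 W_*(\alpha)=\begin{cases} V_4(\alpha)\ , & 0<\alpha\leq\pi/2\ ,\\ V_4(\alpha)-\frac12(1-\sin\alpha)\,Q_1^\Gamma\ , & \pi/2\leq\alpha<\pi\ .\end{cases}
\end{equation}

\begin{thm}\label{T-4}
For every $0<\alpha<\pi$ the operator $W_*(\alpha)$ is an nd-optimal EW. It detects every PPT state detected by $W_{\rm I}(\alpha)$, $W_{\rm I}(\alpha)-2P$ or $W_{\rm II}(\alpha)$.
\end{thm}

{\bf Proof}: the second statement follows from (\ref{dec}), and for $\alpha\leq\pi/2$ the first one is contained in Theorem \ref{T-nd}. Let $\alpha>\pi/2$ and $\tau=\tan(\alpha/2)>1$.

\noindent 1) Block-positivity: the expectation of $2W_*/\sin\alpha$ in $\psi\ot\varphi^*$ equals
\begin{equation}\label{form}
 \tau\big(|z_1-z_3|^2+|z_2-z_4|^2\big)+\tau^{-1}\big(|\omega_{13}|^2+|\omega_{24}|^2\big)+2\sum_jx_jy_{j+1}-2\,{\rm Re}\,(z_1+z_3)(z_2+z_4)^*\ .
\end{equation}
All off-diagonal elements of $W_*$ are nonpositive, so we may take $\psi_j,\varphi_j\geq0$. For $i=1,2$ write
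\begin{equation*}
 x_i=\tfrac12X_i(1+\sin\xi_i)\ ,\quad x_{i+2}=\tfrac12X_i(1-\sin\xi_i)\ ,\quad y_i=\tfrac12Y_i(1+\sin\eta_i)\ ,\quad y_{i+2}=\tfrac12Y_i(1-\sin\eta_i)\ ,
\end{equation*}
with $|\xi_i|,|\eta_i|\leq\pi/2$, and put
\begin{equation*}
 s_i=\big|\sin\tfrac{\xi_i+\eta_i}2\big|\ ,\quad k_i=\cos\tfrac{\xi_i+\eta_i}2\ ,\quad g_i=\big|\sin\tfrac{\xi_i-\eta_i}2\big|\ ,\quad c_i=\cos\tfrac{\xi_i-\eta_i}2\ .
\end{equation*}
Let $s=s_1s_2$, $g=g_1g_2$ and $N=c_1c_2$. Then (\ref{form}) becomes
\begin{equation*}
 \sum_{i=1}^2X_iY_i\big(\tau s_i^2+\tau^{-1}g_i^2\big)+X_1Y_2(1+\sin\xi_1\sin\eta_2)+X_2Y_1(1-\sin\xi_2\sin\eta_1)-2N\sqrt{X_1Y_1X_2Y_2}\ .
\end{equation*}
The ratios $X_1Y_1/X_2Y_2$ and $X_1Y_2/X_2Y_1$ can be chosen independently. Minimizing over them, one finds that this expression is nonnegative for all $X_i,Y_i\geq0$ iff
\begin{equation}\label{MT}
 M_\tau+\sqrt Z\geq N\ ,
\end{equation}
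where
\begin{equation*}
 M_\tau=\sqrt{\tau^2s^2+\tau^{-2}g^2+g_1^2s_2^2+s_1^2g_2^2}\ ,\qquad Z=(1+\sin\xi_1\sin\eta_2)(1-\sin\xi_2\sin\eta_1)\ .
\end{equation*}
For $\tau=1$ inequality (\ref{MT}) is true, because $V_4(\pi/2)$ is block-positive. If $s\geq g$, then $M_\tau\geq M_1$ and we are done.

Let $s<g$. Since $M_\tau\geq g_1s_2+s_1g_2$, we may assume that $N>0$ and
\begin{equation*}
 g_1s_2=m_1N\ ,\qquad s_1g_2=m_2N\ ,\qquad m_1+m_2<1\ .
\end{equation*}
It suffices to show that $Z\geq N^2(1-m_1-m_2)^2$. The addition formulae give
\begin{equation*}
 Z\geq1-2\,(g_1s_2\,k_1c_2+s_1g_2\,c_1k_2)-(s_1^2-g_1^2)(s_2^2-g_2^2)\ .
\end{equation*}
The middle term equals $-2m_1c_2^2\,c_1k_1-2m_2c_1^2\,c_2k_2$, and $2c_ik_i\leq c_i^2+k_i^2=2c_i^2+g_i^2-s_i^2$. Moreover,
\begin{equation*}
 1=N^2+g_1^2c_2^2+g_2^2c_1^2+g^2\ ,\qquad (s_1^2-g_1^2)(s_2^2-g_2^2)=s^2+g^2-(m_1^2+m_2^2)N^2\ ,\qquad m_1m_2N^2=sg\ .
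\end{equation*}
Therefore
\begin{align*}
 Z-N^2(1-m_1-m_2)^2&\geq(1-m_1)g_1^2c_2^2+(1-m_2)g_2^2c_1^2+m_1s_1^2c_2^2+m_2s_2^2c_1^2-s^2-2sg\\
 &\geq2\sqrt{sg}\,(g+s)-s^2-2sg\ \geq\ s^2\ \geq\ 0\ .
\end{align*}
Here we used $1-m_1>m_2$ and $1-m_2>m_1$, then the inequality between arithmetic and geometric means, and finally $s<g$. This proves (\ref{MT}).

\noindent 2) nd-optimality: the difference $W_{\rm II}-W_*$ is a positive multiple of $Q_1^\Gamma$. Hence $\Sub(W_*)\subset\Sub(W_{\rm II})$ and $\Sub(W_*^\Gamma)\subset\Sub(W_{\rm II}^\Gamma)$. Theorem \ref{T-Kos} gives $\Sub(W_{\rm II})=0$. The pairs $\{1,3\}$ and $\{2,4\}$ are active for $W_{\rm II}$, so by (\ref{S2}) any $\chi\in\Sub(W_*^\Gamma)$ is a combination of the vectors $|j,j+1\>-|j+1,j\>$. But $\<j+1,j|W_*^\Gamma|j+1,j\>=0$, so $\chi$ is orthogonal to all $|j+1,j\>$. Thus $\chi=0$. \hfill $\Box$

\medskip

It remains to discuss extremality. We call an operator covariant if it commutes with $U\ot U^*$ for all diagonal unitaries $U$. All operators (\ref{W}) are covariant.

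\begin{thm}\label{T-ext}
For $n\geq4$ no witness $W[p,R]$, and in particular no $W_O$, generates an extremal ray of the cone of block-positive operators. However, for all $n\geq3$ every nd-optimal $W[p,R]$, and in particular $V_n(\alpha)$ with $0<|\alpha|\leq2\pi/n$, generates an extremal ray of the cone of covariant block-positive operators.
\end{thm}

{\bf Proof}: 1) Let $H$ be the partial transpose of $(|34\>-|43\>)(\<12|-\<21|)+{\rm h.c.}$ Its expectation in $\psi\ot\varphi^*$ is
\begin{equation*}
 2\,{\rm Re}\,\omega_{12}\,\omega_{34}^*=2\,{\rm Re}\,(D_{14}D_{23}-D_{13}D_{24})\ .
\end{equation*}
By (\ref{SOS}) its modulus is at most $w/C_{\min}$, where $C_{\min}=\min_{j\neq k}C_{jk}$. So both operators $W\pm C_{\min}H$ are block-positive. Since $H\neq0$ has zero diagonal, it is not proportional to $W$.

\noindent 2) Let $W=W[p,R]$ be nd-optimal, with $p_j=e^{i\theta_j}$ and rotation angle $\alpha$. Suppose that $H$ is covariant and that both $H$ and $W-H$ are block-positive. The expectation of $H$ has the form
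\begin{equation*}
 h=\sum_{j,k}M_{jk}x_jy_k+\sum_{j\neq k}B_{jk}z_j^*z_k\ ,\qquad M_{jk}\geq0\ ,
\end{equation*}
and $0\leq h\leq w$ for all $\psi,\varphi$, normalized or not. Put $a_0=A_{jj}=1-\cos\alpha$. From $|\alpha|\leq\theta_{jk}$ one gets $C_{jk}=a_0+\sqrt{A_{jk}A_{kj}}$. Hence, for vectors supported on $\{j,k\}$,
\begin{equation*}
 w=a_0|z_j-z_k|^2+\big|\sqrt{A_{jk}}\,\psi_j\varphi_k-\sqrt{A_{kj}}\,\psi_k\varphi_j\big|^2\ .
\end{equation*}
For fixed $z_j,z_k\neq0$ the ratio $x_jy_k/x_ky_j$ is arbitrary. The infimum of $h$ over this ratio is
\begin{equation*}
 M_{jj}|z_j|^2+M_{kk}|z_k|^2+2\sqrt{M_{jk}M_{kj}}\,|z_jz_k|+2\,{\rm Re}\,B_{jk}z_j^*z_k\ .
\end{equation*}
This function is nonnegative, and it vanishes at $z_j=z_k=1$ because the infimum of $w$ does. Its derivatives vanish there too. It follows that all $M_{jj}$ have a common value $m_0$, and that $B_{jk}=-m_0-\sqrt{M_{jk}M_{kj}}$. For $z_j=z_k=1$ and $x_jy_k=\varrho$ the inequality $h\leq w$ now reads
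\begin{equation*}
 \Big(\sqrt{M_{jk}\varrho}-\sqrt{M_{kj}/\varrho}\Big)^2\leq\Big(\sqrt{A_{jk}\varrho}-\sqrt{A_{kj}/\varrho}\Big)^2\ ,\qquad \varrho>0\ .
\end{equation*}
Thus $(M_{jk},M_{kj})=t_{jk}(A_{jk},A_{kj})$ for some $t_{jk}\geq0$. (If $A_{kj}$ or $A_{jk}$ vanishes, let $\varrho\to0$ or $\varrho\to\infty$.)

The points (\ref{torus}) are minima of $h$. The variation $\psi_j\to e^\nu\psi_j$, $\varphi_j\to e^{-\nu}\varphi_j$ leaves $z$ unchanged and gives $(M-M^{\rm T})x=0$. So $M-M^{\rm T}$ annihilates $L$, and the same is true of $A-A^{\rm T}$. Since $L$ has codimension 2, antisymmetric matrices with this property form a one-dimensional space. Now $A_{jk}-A_{kj}=-2\sin\alpha\,\sin(\theta_j-\theta_k)$, and hence $t_{jk}$ takes a common value $t$ on all pairs which are not antipodal. Consequently
\begin{equation*}
 h-tw=(m_0-ta_0)\Big(2\sum_j|z_j|^2-\Big|\sum_jz_j\Big|^2\Big)+(1+\cos\alpha)\sum_{\{j,k\}\ {\rm antipodal}}(t_{jk}-t)\,|\omega_{jk}|^2\ .
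\end{equation*}
The variation $\psi_j\to e^\nu\psi_j$ at a point (\ref{torus}) gives $(m_0-ta_0)\,x_j(2x_j-1)=0$ for all $j$. As $n\geq3$, this forces $m_0=ta_0$. Finally, an antipodal pair is active with $\kappa=0$. Along the corresponding curve (\ref{curve}), $h$ and $w$ are $\mathcal O(\nu^3)$, while $|\omega_{jk}|^2=4\nu^2+\mathcal O(\nu^3)$ and the other $|\omega_{il}|^2$ are $\mathcal O(\nu^3)$. Hence $t_{jk}=t$, and $H=tW$. \hfill $\Box$

\medskip

The gain provided by Theorem \ref{T-4} can be seen on a simple family of states. Let $P_4^+=\frac14\sum_{j,k}|jj\>\<kk|$ and $\Pi_l=\frac14\sum_j|j,j+l\>\<j,j+l|$, and consider the unnormalized states
\begin{equation}
 \rho_\beta=P_4^++\tfrac12\,\Pi_1+(1+\beta)\,\Pi_2+2\,\Pi_3\ ,\qquad \beta\geq\tfrac58\ .
\end{equation}
They are PPT, since $\frac12\cdot2\geq1$ and $(1+\beta)^2\geq1$. For every $\alpha$ one finds
\begin{equation*}
 4\,\tr\,\rho_\beta W_{\rm II}(\alpha)=2\beta(1+\cos\alpha)+2-3\sin\alpha\geq2\beta+2-\sqrt{4\beta^2+9}\geq0\ ,
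\end{equation*}
and
\begin{equation*}
 \tr\,\rho_\beta W_{\rm I}(\alpha)=\tr\,\rho_\beta\big(W_{\rm I}(\alpha)-2P\big)=\tr\,\rho_\beta W_{\rm II}(\alpha)+\tfrac14(2\beta-1)>0\ .
\end{equation*}
So $\rho_\beta$ escapes both classes, even after the optimization of \cite{BWSC}. On the other hand, for $\pi/2\leq\alpha<\pi$,
\begin{equation*}
 2\,\tr\,\rho_\beta W_*(\alpha)=\beta(1+\cos\alpha)-\sin\alpha\ ,
\end{equation*}
which is negative as soon as $\tan(\alpha/2)>\beta$. Thus each $\rho_\beta$ is detected by a member of the family (\ref{Wstar}).

In conclusion, we have determined all optimal witnesses of Kossakowski type and shown that for $n\geq4$ none of them is nd-optimal or extremal. The nd-optimality found by Ha and Kye for $n=3$ does persist in every dimension, provided the triangle is generalized to a polygon rather than to a simplex. The resulting witnesses $V_n(\alpha)$ are extremal among covariant ones, although for $n\geq4$ they are not extremal in the full cone. It remains an open problem to find their decomposition into extremal witnesses, which by Theorem \ref{T-ext} must break the covariance.

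\begin{thebibliography}{99}

\bibitem{HHH} M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Lett. A {\bf 223}, 1 (1996).

\bibitem{Terhal} B. M. Terhal, Phys. Lett. A {\bf 271}, 319 (2000).

\bibitem{Lew} M. Lewenstein, B. Kraus, J. I. Cirac, and P. Horodecki, Phys. Rev. A {\bf 62}, 052310 (2000).

\bibitem{Kos} A. Kossakowski, Open Syst. Inf. Dyn. {\bf 10}, 213 (2003).

\bibitem{CKL} S. J. Cho, S.-H. Kye, and S. G. Lee, Linear Algebra Appl. {\bf 171}, 213 (1992).

\bibitem{HK} K.-C. Ha and S.-H. Kye, Phys. Rev. A {\bf 84}, 024302 (2011).

\bibitem{CW1} D. Chru\'sci\'nski and F. A. Wudarski, {\em Geometry of entanglement witnesses parameterized by $SO(3)$ group}, arXiv:1204.4830.

\bibitem{CW2} D. Chru\'sci\'nski and F. A. Wudarski, {\em Indecomposable optimal entanglement witnesses in $\cc^4\ot\cc^4$}, arXiv preprint (April 2012).

\bibitem{BWSC} A. Bera, F. A. Wudarski, G. Sarbicki, and D. Chru\'sci\'nski, Phys. Rev. A {\bf 105}, 052401 (2022).

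\bibitem{Chr} D. Chru\'sci\'nski, {\em A class of symmetric Bell diagonal entanglement witnesses -- a geometric perspective}, arXiv:1403.1069.

\bibitem{BSC} A. Bera, G. Sarbicki, and D. Chru\'sci\'nski, Linear Algebra Appl. {\bf 668}, 131 (2023); see also arXiv:2309.09621.

\bibitem{Breuer} H.-P. Breuer, Phys. Rev. Lett. {\bf 97}, 080501 (2006).

\bibitem{Hall} W. Hall, J. Phys. A {\bf 39}, 14119 (2006).

\bibitem{Hansen} L. O. Hansen, A. Hauge, J. Myrheim, and P. \O. Sollid, {\em Extremal entanglement witnesses}, arXiv:1305.2385.

\end{thebibliography}

\end{document}
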